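\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}

\newcommand{\bG}{\overline{G}}
\newcommand{\bH}{\overline{H}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Irred}{\mathrm{I}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title[Irredundant bases without the classification]{Irredundant bases for groups of Lie type, without the classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gill and Liebeck proved that an irredundant base for a primitive action of a finite simple group of Lie type of rank $r$ has length at most $174r^8$. We give a short proof that treats all types together and uses no classification of maximal subgroups or of finite simple groups. It improves the bound to $O(r^4\log r)$.
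\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Suppose that a finite group $G$ acts faithfully on a set $\Omega$. Points $\omega_1,\dots,\omega_m$ form an \emph{irredundant base} if
\[
G>G_{\omega_1}>G_{\omega_1,\omega_2}>\cdots>G_{\omega_1,\dots,\omega_m}=\{1\},
\]
with every inclusion strict. We write $\Irred(G,\Omega)$ for the largest such $m$.

When $G$ is simple of Lie type in characteristic $p$, we write $\bG$ for the associated simple, simply connected algebraic group over $K=\overline{\mathbb{F}}_p$, and we put $d=\dim\bG$. As in \cite{GL}, the \emph{rank} of $G$ is the rank $r$ of $\bG$. Thus $3\le d\le 4r^2$. We prove the main theorem of Gill and Liebeck \cite{GL} in the following sharper form.

\begin{thm}\label{t:main}
Every primitive action of a finite simple group $G$ of Lie type of rank $r$ satisfies
\[
\Irred(G,\Omega)\le 1+10d^2\log_2 d\le 174r^8 .
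\]
\end{thm}

This follows by a few lines of linear algebra from the next result.

\begin{thm}\label{t:sub}
Let $M$ be a maximal subgroup of a finite simple group $G$ of Lie type. If $|M|>d^{10d^2}$, then $M$ is the stabilizer of a subspace in a $KG$-module of dimension at most $2d$.
\end{thm}

\subsection{Context for Theorem~\ref{t:main}}
The proof in \cite{GL} starts from the reduction theorems for maximal subgroups of the classical and exceptional groups, supplemented by tables and by order bounds that rest on the classification of finite simple groups. It sorts the point stabilizers into algebraic, subfield and small subgroups. For the first two kinds it follows dimensions and degrees down a stabilizer chain, and two families in characteristic $2$ need separate arguments. Harper's later bound on the height of almost simple groups \cite{Harper} takes this proof as an input.

Here no maximal subgroup is ever identified, and no degrees are followed down a chain. Apart from basic algebraic geometry and the basic theory of algebraic groups, we use Steinberg's tensor product theorem and a crude lower bound for the index of a proper subgroup of $G$.

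Several ingredients have earlier sources. B\'ezout's theorem, and the Lie algebra of an overgroup as an invariant subspace, are both used in \cite{GL}. The replacement of a stabilizer chain by a chain of matrix algebras in \S\ref{s:main} is taken from Kelsey and Roney-Dougal \cite[\S3]{KR}. Separating weights by a finite torus, as in \S\ref{s:descent}, is a technique of Liebeck and Seitz \cite{LS}. Proposition~\ref{p:key} is related to the classification-free theorem of Larsen and Pink on finite subgroups of simple algebraic groups \cite[Theorem~0.5]{LP}, which we do not use. Bajpai and Dona \cite{BD} have made the work of Larsen and Pink explicit, but their doubly exponential bound is too large for our purpose.

\subsection{The method and the structure of the paper}
The example to keep in mind is $H=\mathrm{SL}_n(q_0)$ in $\mathrm{SL}_n(K)$. The entries of the Lang map $g\mapsto g^{(q_0)}g^{-1}$ are $H$-invariant functions of degree about $q_0$, yet they span a module of dimension only $n^2$. For any large finite subgroup $H$ lying in no infinite proper closed subgroup, counting polynomials produces a similar invariant, and B\'ezout's theorem shows that it generates a module of bounded dimension. Steinberg's theorem then yields the subspace that we want.

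Section~\ref{s:deg} lists the facts we quote and proves two lemmas. Theorem~\ref{t:sub} is proved in \S\ref{s:sub} and Theorem~\ref{t:main} in \S\ref{s:main}.

\section{Degrees and weights}\label{s:deg}

We use two standard facts about affine varieties; see \cite{Heintz}, and \cite{EH} for the last assertion.
\begin{itemize}
\item[(D1)] The isolated common zeros of a family of polynomials of degree at most $k$ on $K^n$ remain isolated when the family is replaced by $n$ general linear combinations. By B\'ezout's theorem there are at most $k^n$ of them.
\item[(D2)] Let $Y\subseteq K^n$ be closed and irreducible. A general affine subspace of codimension $\dim Y$ meets $Y$ in $\deg Y$ points, all lying in any prescribed dense open subset. The set $Y$ is cut out by polynomials of degree at most $\deg Y$, and its linear span has dimension at most $\deg Y+\dim Y$.
\end{itemize}

Let $\fg=\Lie(\bG)$. Fix a maximal torus $T$ of $\bG$, with character group $X$, roots $\Phi$ and simple roots $\alpha_1,\dots,\alpha_r$. For $\mu\in X$ put
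\[
\|\mu\|=\max_{\alpha\in\Phi}|\langle\mu,\alpha^\vee\rangle| .
\]
This is an integer-valued norm, and roots have norm at most $3$. All $\bG$-modules are rational and finite-dimensional. The \emph{level} of a module is the largest norm of one of its weights. The simple module $L(\lambda)$ of highest weight $\lambda$ has level $\|\lambda\|$.

The \emph{twist} $V^{[e]}$ of a module $V$ is obtained by raising all matrix entries to the power $p^e$. This multiplies the weights by $p^e$. It also matches the vectors and subspaces of $V$ with those of $V^{[e]}$, preserving stabilizers. We need three facts, for which see \cite[I.9, II.3.17]{Jantzen} and \cite[\S9.6]{Springer}.
\begin{itemize}
\item[(W1)] A module is annihilated by $\fg$ if and only if it has the form $V^{[1]}$.
\item[(W2)] (Steinberg) If $\lambda=\sum_j p^j\lambda_j$ with $0\le\langle\lambda_j,\alpha_i^\vee\rangle<p$ for all $i,j$, then $L(\lambda)\cong\bigotimes_j L(\lambda_j)^{[j]}$. Restricting $L(\lambda_j)$ to a root $\mathrm{SL}_2$ shows that each digit $\langle\lambda_j,\alpha_i^\vee\rangle$ is less than $\dim L(\lambda)$.
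\item[(W3)] For an isogeny $\pi$ from $\bG$ onto another group, there are a bijection $\alpha\mapsto\alpha'$ between their roots and powers $q_\alpha$ of $p$ such that $\alpha'\circ\pi=q_\alpha\alpha$ and $\pi\circ\alpha^\vee=q_\alpha(\alpha')^\vee$. Moreover $q_\alpha\le 3q_\beta$ for all $\alpha,\beta\in\Phi$.
\end{itemize}

\begin{lem}\label{l:bezout}
Let $V$ be a module of level at most $\ell$, where $\ell\ge1$, and let $H<\bG$ be finite.
\begin{itemize}
\item[(i)] If $H$ is the stabilizer in $\bG$ of a subspace of $V$, then $|H|\le(2d\ell)^d$.
\item[(ii)] If $H$ is the stabilizer in $\bG$ of a vector with orbit closure $Y\subseteq V$, then $|H|\deg Y\le(2d\ell)^d$.
\end{itemize}
\end{lem}

\begin{proof}
We may take $\ell$ to be an integer. Let $Z\subset\bG$ be a finite set cut out by functions $g\mapsto\phi(gv)$, where $v\in V$ and $\phi$ is an affine function on $V$. We claim that $|Z|\le(2d\ell)^d$. After a left translation, $Z$ lies in the open cell, whose elements are uniquely of the form
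\[
\prod_{\alpha<0}x_\alpha(a_\alpha)\;\prod_{i=1}^r\alpha_i^\vee(t_i)\;\prod_{\alpha>0}x_\alpha(a_\alpha)\qquad(a_\alpha\in K,\ t_i\in K^*).
\]
In the action of $x_\alpha(a)$ on $V$, the coefficient of $a^j$ shifts weights by $j\alpha$, so it vanishes for $j>\ell$. The exponents of $t_i$ lie between $-\ell$ and $\ell$. After multiplication by $(t_1\cdots t_r)^\ell$, our functions are therefore polynomials of degree at most $2d\ell$ in $d$ variables, and (D1) proves the claim.

For (i) take $Z=H$. For (ii) take the preimage in $\bG$ of a general affine subspace of codimension $d$. By (D2) it consists of $\deg Y$ cosets of $H$.
\end{proof}

The second lemma is a known interpolation bound (compare \cite{CP}), which we prove using the classical B\'ezoutian determinant. We need Wiebe's lemma \cite{Wiebe}, \cite[\S2.3]{BH}: if $z$ is an isolated common zero of $n$ polynomials $f_i(y)=\sum_j a_{ij}(y)(y_j-z_j)$ on $K^n$, then $\det(a_{ij})$ is nonzero in the localization $\mathcal O$ of $K[y]/(f_1,\dots,f_n)$ at $z$.

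\begin{lem}\label{l:interp}
Let $Z\subset K^n$ be a finite set cut out by polynomials of degree at most $k$, and let $z\in Z$. Some polynomial of degree at most $nk$ vanishes on $Z\setminus\{z\}$ but not at $z$.
\end{lem}

\begin{proof}
By (D1), choose $f_1,\dots,f_n$ of degree at most $k$ that vanish on $Z$ and have $z$ as an isolated common zero. Write
\[
f_i(y)-f_i(x)=\sum_j a_{ij}(x,y)(y_j-x_j),\qquad \deg a_{ij}<k,
\]
and put $\Delta=\det(a_{ij})$. For $x\in Z$, Cramer's rule gives $\Delta(x,y)(y_j-x_j)=0$ in $\mathcal O$ for all $j$. If $x\ne z$, then some $y_j-x_j$ is a unit, so $\Delta(x,y)=0$ in $\mathcal O$. By Wiebe's lemma there is a linear map $\phi:\mathcal O\to K$ with $\phi(\Delta(z,y))\ne0$. Take the polynomial $x\mapsto\phi(\Delta(x,y))$.
\end{proof}

\section{Proof of Theorem~\ref{t:sub}}\label{s:sub}

We first prove a statement about arbitrary finite subgroups of $\bG$, and return to $G$ in \S\ref{s:descent}.

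\begin{prop}\label{p:key}
Let $H<\bG$ be finite of order $s^d$, where $s>d^{10d}$ is real. There is a $\bG$-module $V$ of dimension at most $2d$, on which the centre of $\bG$ acts trivially, such that
\begin{itemize}
\item[(a)] some subspace $S$ of $V$ is invariant under $H$ but not under $\bG$;
\item[(b)] for some $a\ge0$, all weights of $V$ have the form $p^a\mu$ with $\mu\in X$ and $\|\mu\|\le 8d^3s$.
\end{itemize}
\end{prop}

\subsection{Case 1: $H$ lies in an infinite proper closed subgroup}
Call this subgroup $\bH$. By Chevalley's theorem it is the stabilizer of a line $Kw$ in a module $W$, and we may assume that the orbit $\bG w$ spans $W$. The kernel of $\pi:\bG\to\mathrm{PGL}(W)$ lies in $\bH$, so it is a proper normal subgroup and hence finite. Put
\[
V=\Lie(\pi(\bG)),\qquad S=\Lie(\pi(\bH))\ne0 .
\]
Then $\dim V=d$, the centre acts trivially, and $S$ is $H$-invariant. By (W3), condition (b) holds with $\|\mu\|\le9$.

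Let $y\in\End(W)$ represent an element of $S$, so that $w$ is an eigenvector of $y$. If $S$ were $\bG$-invariant, every vector of $\bG w$ would be an eigenvector of $y$. Being an irreducible variety, the orbit would lie in a single eigenspace, so $y$ would be scalar. This contradicts $S\neq0$, and (a) follows.

\subsection{Case 2: every proper closed subgroup containing $H$ is finite}
In this case Lemma~\ref{l:bezout}(i) has the following consequence.
\begin{itemize}
\item[$(*)$] \emph{In a module of level less than $s/(2d)$, or in a twist of one, every $H$-invariant subspace is $\bG$-invariant.}
\end{itemize}
Put $D=4d^3s$ and $N=d^{6d}$. Since $d\ge3$, we have $32d^6N<d^{6d+10}<s$, that is,
\begin{equation}\label{e:size}
16d^5N<s/(2d).
\end{equation}

\begin{lem}\label{l:inv}
Some module of level at most $D$ has a vector fixed by $H$ but not by $\bG$.
\end{lem}

\begin{proof}
Put $Y=\Ad(\bG)$, $\Gamma=\Ad(H)$ and $k=\lfloor ds\rfloor$. As a closed subgroup of $\mathrm{SL}(\fg)$, the set $Y$ is closed in $\End(\fg)\cong K^{d^2}$. Let $P$ be the space of polynomials on $\End(\fg)$ of degree at most $k$ that vanish on $\Gamma$, and let $Z$ be its common zero set. We show that $Z$ is finite.

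The variety $Y$ is the orbit of $1$ under left multiplication, so $\deg Y\le(6d)^d\le k$ by Lemma~\ref{l:bezout}(ii). Hence $Z\subseteq Y$ by (D2). Some $d$ coordinates are algebraically independent on $Y$, and the polynomials of degree at most $k$ in these form a space of dimension
\[
\binom{k+d}{d}\ge(1+k/d)^d>s^d\ge|\Gamma| .
\]
A nonzero one therefore lies in $P$, so $Z\ne Y$. Next let $f\in P$ and $z\in Z$. For $\gamma\in\Gamma$ the polynomial $y\mapsto f(\gamma y)$ lies in $P$, so $f(\gamma z)=0$. Thus $y\mapsto f(yz)$ lies in $P$, which shows that $Z$ is closed under multiplication. A closed submonoid of an algebraic group is a subgroup, so $Z$ is a proper closed subgroup of $Y$ containing $\Gamma$. By the hypothesis of Case~2, it is finite.

Choose $x\in Y$ and $f\in P$ with $f(x)\ne0$. By Lemma~\ref{l:interp}, choose $u$ of degree at most $d^2k$ that vanishes on $Z\setminus\{1\}$ but not at $1$. The polynomial
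\[
\theta(y)=\sum_{\gamma\in\Gamma}f(y\gamma)\,u(x^{-1}y\gamma)
\]
is fixed by $H$ acting by right translation. It is not fixed by $\bG$, because $\theta(1)=0$ and $\theta(x)=f(x)u(1)\ne0$. It lies in the module of polynomials of degree at most $(d^2+1)k$, whose level is at most $3(d^2+1)k\le D$.
\end{proof}

Among the modules in Lemma~\ref{l:inv}, choose $W$ of least dimension and, subject to that, of least level. Let $w\in W$ be fixed by $H$ but not by $\bG$. By minimality $\bG w$ spans $W$, and by minimality and (W1) we have $\fg W\ne0$. The stabilizer of $w$ is finite and contains $H$, so (D2) and Lemma~\ref{l:bezout}(ii) give a bound that does not involve $s$:
\begin{equation}\label{e:dim}
\dim W\le\frac{(2dD)^d}{s^d}+d=(8d^4)^d+d\le N .
\end{equation}

\begin{lem}
The $\bG$-module $W$ is simple.
\end{lem}

\begin{proof}
Suppose that $W_0$ is a proper nonzero submodule. By minimality $\bG$ fixes the image of $w$ in $W/W_0$, so this quotient is trivial of dimension $1$. There is no other proper nonzero submodule $W_1$. Otherwise $W_0\cap W_1$ would have codimension $2$ and so be zero, and $W$ would embed in the trivial module $W/W_0\oplus W/W_1$.

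The intersection of the maximal $\fg$-submodules of $W$ is $\bG$-invariant, so it is $0$ or $W_0$. If it is $0$, then $W$ is semisimple over $\fg$, and $\fg$ annihilates a complement to $W_0$. The vectors annihilated by $\fg$ form a $\bG$-submodule, which must then be $W$. This contradicts $\fg W\ne0$.

Hence $W_0$ is the only maximal $\fg$-submodule. A weight vector $v\notin W_0$ has weight $0$ and generates $W$ over $\fg$. By \eqref{e:dim}, $W$ is spanned by the vectors $y_1\cdots y_jv$ with $j<N$ and the $y_i$ weight vectors in $\fg$. So $W$ has level at most $3N$. By \eqref{e:size} and $(*)$ the line $Kw$ is $\bG$-invariant. As $\bG$ is perfect it fixes $w$, a contradiction.
\end{proof}

We can now construct $V$. Write $W=L(\lambda)$, and let $p^e$ be the least power of $p$ exceeding $16d^4$. Write $\lambda=\mu+p^e\nu$, where $\mu,\nu$ are dominant and $\langle\mu,\alpha_i^\vee\rangle<p^e$ for all $i$. By (W2),
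\[
W\cong\Hom(A,B),\qquad\text{where } A=L(\mu)^*\text{ and } B=L(\nu)^{[e]}.
\]
By (W2) and \eqref{e:dim}, the digits of $\langle\mu,\alpha_i^\vee\rangle$ in base $p$ are less than $N$, so $\langle\mu,\alpha_i^\vee\rangle<Np^{e-1}\le16d^4N$. A positive coroot is a sum of at most $d$ simple coroots. Therefore
\[
\|\mu\|\le16d^5N<\frac{s}{2d}\qquad\text{and}\qquad 2\|\nu\|\le\frac{2D}{p^e}<\frac{s}{2d}.
\]
Thus $(*)$ applies to $A$, $B$ and $\End(B)$. In particular $A$ and $B$ are simple $KH$-modules, so the nonzero $H$-homomorphism $w:A\to B$ is an isomorphism.

Let $\fa$ be the image of $\fg$ in $\End(A)$, which is a $\bG$-submodule. Then $\fb=w\fa w^{-1}\subseteq\End(B)$ is $H$-invariant, and hence $\bG$-invariant by $(*)$. Put
\[
V=\fa\oplus\fb,\qquad S=\{(y,wyw^{-1}):y\in\fa\}.
\]
The module $V$ has dimension at most $2d$ and level at most $2D=8d^3s$, and $S$ is $H$-invariant. The centre of $\bG$ acts by scalars on $A$ and $B$, so trivially on $V$.

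If $S$ were $\bG$-invariant, then $\fa$ and $\fb$ would be isomorphic $\bG$-modules. Now $\fg$ annihilates $B$ but not $W$, so $\fa\ne0$. As $\bG$ is simply connected, root vectors generate $\fg$, and so some root $\alpha$ is a weight of $\fa$. The weights of $\fb$ lie in $p^eX$, whereas $\langle\alpha,\alpha^\vee\rangle=2$ is not divisible by $p^e$. Hence $S$ is not $\bG$-invariant, and Proposition~\ref{p:key} is proved.\qed

\subsection{From $\bG$ to $G$}\label{s:descent}
Let $F$ be the Steinberg endomorphism of $\bG$ that defines $G$, and take $T$ to be $F$-stable and contained in an $F$-stable Borel subgroup. Let $q$ be the least of the numbers $q_\alpha$ attached to $F$ by (W3). This is the usual field parameter, except that $q=p^m$ for a Suzuki or Ree group over $\mathbb{F}_{p^{2m+1}}$. We use the following standard facts.
\begin{itemize}
\item[(F1)] We have $|G|\le|\bG^F|\le(3q)^d$, by the order formula \cite[\S2.9]{Carter}.
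\item[(F2)] If $q>9$, then $G=\bG^F/Z(\bG^F)$, and nontrivial complex representations of $G$ have degree at least $(q-1)/2$ \cite{LaS}. So proper subgroups of $G$ have index greater than $q/2$.
\item[(F3)] A character of $T$ that is trivial on $T^F$ has the form $\nu\circ F-\nu$ with $\nu\in X$ \cite[\S3.2]{Carter}. By (W3), $\|\nu\circ F\|\ge q\|\nu\|$, so such a character is zero or has norm at least $q-1$.
\item[(F4)] The only closed subgroup containing both $T$ and $\bG^F$ is $\bG$. Indeed, such a subgroup meets each of the two standard maximal unipotent subgroups $U^{\pm}$ in a product of root subgroups \cite[\S28.1]{Humphreys}. All simple roots and their negatives occur, because $(U^{\pm})^F$ contains a regular unipotent element \cite[\S5.1]{Carter}.
\end{itemize}

Let $M$ be as in Theorem~\ref{t:sub}. By (F1) we have $q>9$. Let $H$ be the preimage of $M$ in $\bG^F$ and write $|H|=s^d$, so that $d^{10d}<s\le3q$. We claim that $q>17d^3s$. If not, then (F1) and (F2) give
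\[
s/6\le q/2<|\bG^F:H|\le(3q/s)^d\le(51d^3)^d<d^{7d},
\]
which contradicts $s>d^{10d}$.

Take $V$ and $S$ from Proposition~\ref{p:key}. The centre acts trivially, so $V$ is a $KG$-module. If two weights $p^a\mu$ and $p^a\mu'$ of $V$ agree on $T^F$, then so do $\mu$ and $\mu'$. Since $\|\mu-\mu'\|\le16d^3s<q-1$, they are equal by (F3). It follows that every $T^F$-invariant subspace of $V$ is $T$-invariant. By (F4), every $G$-invariant subspace is therefore $\bG$-invariant. So the stabilizer of $S$ in $G$ is a proper subgroup containing $M$, and by maximality it equals $M$. This proves Theorem~\ref{t:sub}.\qed

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Let $\omega_1,\dots,\omega_m$ be an irredundant base. The subgroup $M=G_{\omega_1}$ is maximal. If $|M|\le d^{10d^2}$, then
\[
m\le1+\log_2|M|\le1+10d^2\log_2d .
\]

Otherwise Theorem~\ref{t:sub} identifies $\Omega$ with an orbit of subspaces of a $KG$-module $V$ with $\dim V\le2d$. For $0\le i\le m$ consider the vector space
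\[
E_i=\{y\in\End(V): y\omega_j\subseteq\omega_j\text{ for all }j\le i\}.
\]
An element of $G$ fixes $\omega_1,\dots,\omega_i$ exactly when its image in $\End(V)$ lies in $E_i$. Hence the chain $E_0\supset E_1\supset\cdots\supset E_m$ is strictly decreasing, and $m\le\dim\End(V)\le4d^2$. This proves the first inequality of the theorem.

If $r=1$, then $d=3$ and $1+10d^2\log_2d<144$. If $r\ge2$, then $d\le4r^2$ and $\log_2d\le2r$, so
\[
1+10d^2\log_2d\le1+320r^5\le174r^8 .
\]
This proves the second inequality.\qed

\end{document}
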